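\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
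\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}

\begin{document}

\title[Orbit closures of simple algebras]
{Orbit closures of matrix algebras and simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E=M_n(\bc)$ and let $e$ be the identity matrix. The associative
multiplications on the vector space $E$ with unit $e$ form an affine
variety, on which the group $G$ of linear automorphisms of $E$ fixing $e$
acts by transport of structure. Let $\cx_n$ be the closure of the $G$-orbit
of matrix multiplication. Its points are the \emph{specializations} of
$M_n(\bc)$ (cf. [F]). Likewise, for a complex simple Lie algebra $\fg$, let
$\cy_\fg$ be the closure of the $\GL(\fg)$-orbit of its bracket. The points
of $\cy_\fg$ are the \emph{contractions} of $\fg$. Since simple algebras are
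rigid, $\cx_n$ and $\cy_\fg$ are irreducible components of the varieties of
associative and of Lie algebra structures respectively (cf. [LR], [KN]).

Seshadri [S] proved that $\cx_2$ is smooth, and obtained from this his
desingularization of the moduli space of semistable bundles of rank two and
degree zero on a curve. Nori [N] gave a parallel construction for the
variety of invariants of $m$ matrices. The smoothness of $\cx_2$ over an
arbitrary base is due to Venkata Balaji [V]. Both constructions make sense
in any rank $n$. They yield varieties $\cn_n$ and $\mathcal H_{m,n}$ whose
local structure is governed by $\cx_n$, and Seshadri asked whether $\cx_n$
is always smooth. By the work of Nori and of Le Bruyn--Reichstein [LR], it
is singular for every $n\geq 3$; see [B, \S 2] for a recent account. This
leaves the question of the ranks in which the construction gives at least a
\emph{normal} variety. We know of no answer in the literature for any
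$n\geq 3$.

We settle this question: \emph{$\cx_n$ is normal if and only if $n\leq 2$}
(cf. Theorems~\ref{three} and~\ref{main}). It follows that, for $n\geq 3$,
Nori's variety $\mathcal H_{m,n}$ is not normal if $m\geq n^2-1$, and
Seshadri's moduli space $\cn_n$ is not normal on any curve of genus at least
$n^2-1$ (cf. Corollary~\ref{nori} and Theorem~\ref{seshadri}). We also prove
that \emph{$\cy_\fg$ is not normal for any simple Lie algebra other than
$\fsl_2$ and $\fsl_3$} (cf. Theorem~\ref{lie}). For $\fsl_2$ it is a vector
space. We are not able to decide the case of $\fsl_3$.

In each case we exhibit a regular function on the orbit which is integral
over the coordinate ring of the closure, but is excluded from that ring by a
vanishing theorem. This way of detecting non-normality is due to Kumar [K],
who applied it to the determinant and the permanent, with an $\SL$-invariant
as the function and a result of Howe [H] as the vanishing theorem.
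B\"urgisser--Ikenmeyer [BI] extended it to other forms and to tensors. (They
treat matrix multiplication under three independent changes of basis, which
gives a much larger variety than $\cx_n$.) For $\cx_n$ the basic invariant
does extend to the closure (cf. Remark~\ref{delta}), and we work with
covariants. They are built from transvectants of the binary forms obtained
by restricting invariant polynomials to a pencil, and the vanishing theorem
that we need is Proposition~\ref{vanishing}. Their integrality comes from
bordered determinants of bilinear forms attached to the multiplication
(cf. Propositions~\ref{bordered} and~\ref{roots}). Matrices of size $n>3$
are reduced to those of size three by taking a slice along an idempotent and
then a GIT quotient (cf. Lemmas~\ref{slice} and~\ref{quotient}).

We work over $\bc$, and all closures carry their reduced structure.

\section{Functions on the orbit of a simple algebra}

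In this section we treat the following two cases together.
\begin{itemize}
\item[(A)] $E=M_n(\bc)$ with $n\geq 2$, $W$ is the space of traceless
matrices, $\langle a,b\rangle=\tr(ab)$, and $G$ is the stabilizer of $e$ in
$\GL(E)$.
\item[(L)] $E=W=\fg$ is a simple Lie algebra, $\langle\,,\rangle$ is its
Killing form, and $G=\GL(E)$.
\end{itemize}
Put $r=\dim W$. In case (A), the decomposition $E=\bc e\oplus W$ gives
inclusions $\GL(W)\subset G$ and $W^*\subset E^*$. Let $G$ act on
multiplications from the right, by
$(\mu\cdot g)(a,b)=g^{-1}\mu(ga,gb)$. Let $\mu_o$ be the given
multiplication of $E$, let $\cx^o=\mu_o\cdot G$, and let $\cx$ be its
closure. The orbit map gives inclusions
\[
\bc[\cx]\subset\bc[\cx^o]\subset\bc[G].
\]
Here $\bc[\cx]$ is generated by the structure constants of $\mu_o\cdot g$,
and $\bc[\cx^o]$ consists of the functions invariant under left translation
by $A:=\Aut(E,\mu_o)$. Set
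\[
\Delta(g)=\det g,\qquad \chi=\Delta|_A .
\]
The group $A$ preserves $W$ and $\langle\,,\rangle$. In particular,
$\chi^2=1$.

To $\alpha,\beta\in W^*$ we attach the regular maps $\xi,\eta:G\to W$
determined by
\begin{equation}\label{xi}
\langle \xi(g),ga\rangle=\alpha(a),\qquad
\langle \eta(g),ga\rangle=\beta(a)\qquad (a\in E).
\end{equation}
For $\sigma\in A$, we have $\xi(\sigma g)=\sigma\xi(g)$, and the same for
$\eta$. If $\alpha,\beta$ are linearly independent, every linearly
independent pair in $W$ is a value of $(\xi,\eta)$.

\begin{definition}
A polynomial $P$ on $W\times W$ is of \emph{type} $(k,l)$ if it is
bihomogeneous of bidegree $(k,l)$ and $P(\xi,\eta+s\xi)=P(\xi,\eta)$ for all
$s\in\bc$. It is \emph{$\chi$-invariant} if
$P(\sigma\xi,\sigma\eta)=\chi(\sigma)P(\xi,\eta)$ for all $\sigma\in A$.
\end{definition}

If $p$ is a homogeneous polynomial of degree $d$ on $W$, we use the same
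letter for the binary form
\[
p(x\xi+y\eta)=p_0x^d+p_1x^{d-1}y+\dots+p_dy^d .
\]
The coefficients of all binary forms are numbered in this way. If $p'$ is a
second such polynomial, of degree $d'$, let $[p,p']_l$ be the value at
$(x,y)=(1,0)$ of the transvectant
\[
\sum_{i=0}^l(-1)^i\binom li
\bigl(\partial_x^{l-i}\partial_y^{i}p\bigr)
\bigl(\partial_x^{i}\partial_y^{l-i}p'\bigr).
\]
Since transvectants are $\SL_2$-covariant, $[p,p']_l$ is of type
$(d+d'-l,l)$. For a quadratic form $q$,
\begin{equation}\label{second}
[q,p]_2=2q_0p_2-(d-1)q_1p_1+d(d-1)q_2p_0 .
\end{equation}

\begin{lemma}\label{nonzero}
Let $q$ be a nondegenerate quadratic form on $W$. If $q(\xi)=0$ and
$p(\xi)\neq0$ for some $\xi\in W$, then $[q,p]_2\neq0$.
\end{lemma}

\begin{proof}
As $r\geq3$, there is an $\eta$ which is $q$-orthogonal to $\xi$ and has
$q(\eta)\ne0$. At $(\xi,\eta)$, the first two terms of \eqref{second} vanish
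and the third does not.
\end{proof}

\begin{proposition}\label{vanishing}
Let $P$ be a nonzero $\chi$-invariant polynomial of type $(k,l)$, where
$k\geq l\geq2$. In case \textup{(A)}, assume also that $r=2(k+l-1)$. Then,
for linearly independent $\alpha,\beta\in W^*$, the function
\[
f=\Delta\cdot P(\xi,\eta)
\]
belongs to $\bc[\cx^o]$ but not to $\bc[\cx]$.
\end{proposition}

\begin{proof}
The function $f=f_{\alpha,\beta}$ is nonzero, and it is left $A$-invariant
because $\chi^2=1$. Let $\GL(W)$ act on $\bc[G]$ by right translation. From
\eqref{xi},
\[
u\cdot f_{\alpha,\beta}=(\det u)\,f_{u\alpha,u\beta}\qquad(u\in\GL(W)).
\]
Choose a basis $e_1,\dots,e_r$ of $W$ with $\alpha=e_r^*$ and
$\beta=e_{r-1}^*$. Then $f$ is a highest weight vector, of weight
$(1,\dots,1,1-l,1-k)$.

Put $s=k+l-2$. The irreducible module $M$ with this highest weight is the
Cartan component of
\[
\wedge^{r-2}W\otimes S_{(k-1,l-1)}W^*\subset
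W^{\otimes(r-2)}\otimes (W^*)^{\otimes s}.
\]
Its highest weight vector involves only $e_1,\dots,e_{r-2}$ and
$e_{r-1}^*,e_r^*$. Hence $M$ is killed by the contraction of any factor $W$
with any factor $W^*$.

Suppose that $f\in\bc[\cx]$. Restricting multiplications to $W\times W$
embeds $\cx$, as a closed $\GL(W)$-stable subvariety, in
\[
Q=\Hom(W\otimes W,W)\oplus(W\otimes W)^*.
\]
(The second component is zero in case (L).) By complete reducibility, there
is an equivariant linear map
\[
W^{\otimes(r-2)}\otimes (W^*)^{\otimes s}\longrightarrow\bc[Q]
\]
whose composite with $\bc[Q]\to\bc[\cx]$ is nonzero on $M$. The first
fundamental theorem for $\GL(W)$ (cf. [GW, \S5.3]) says that such a map is a
linear combination of complete contractions. Each of these contracts vectors
$a_1,\dots,a_{r-2}$, covectors $\alpha_1,\dots,\alpha_s$, and some copies of
the two components of a point of $Q$.

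Represent a complete contraction by a directed graph whose vertices are
these tensors. The vectors and the copies of the product $W\otimes W\to W$
have exactly one outgoing edge, and the other vertices have none. So the
connected component of $\alpha_j$ is a tree rooted at $\alpha_j$, and the
contraction has the form
\begin{equation}\label{contraction}
\alpha_1(w_1)\cdots\alpha_s(w_s)\cdot\theta .
\end{equation}
Here the $w_j$ are multilinear nonassociative monomials in disjoint nonempty
sets of the $a_i$, and $\theta$ depends only on the remaining $a_i$ and on
the point of $Q$.

If some $w_j$ has length one, then \eqref{contraction} kills $M$, as noted
above. Suppose that all the $w_j$ have length two. Interchanging $\alpha_i$
and $\alpha_j$ then has the same effect as interchanging two disjoint pairs
of vectors, which is an even permutation. Thus, on
$\wedge^{r-2}W\otimes(W^*)^{\otimes s}$, the contraction is symmetric in the
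covectors. It again kills $M$, since the partition $(k-1,l-1)$ has two
nonzero parts.

In case (A) we have $r-2=2s$, so there is no other possibility. In case (L)
it remains to consider a $w_j$ of length at least three. A shortest
submonomial of length at least three is, up to sign, $[[a,b],c]$ or
$[[a,b],[c,d]]$. On $\cx$, the alternation of the first vanishes by the
Jacobi identity, and that of the second by skew-symmetry. So every complete
contraction induces the zero map $M\to\bc[\cx]$, a contradiction.
\end{proof}

The next three lemmas will be used to show that $f$ is integral over
$\bc[\cx]$ for suitable $P$. Let $\lambda$ be an indeterminate, and write
$T^{\#}$ for the adjugate of an endomorphism $T$.

\begin{lemma}\label{det}
Let $b$ be a bilinear form on $E$ with values in $\bc[\cx][\lambda]$. Assume
that $b(a,a')=\langle Tga,ga'\rangle$ at $g\in G$, where
$T\in\End E\otimes\bc[G][\lambda]$. Then, for any $\beta\in W^*$, both
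$\Delta^2\det T$ and $\Delta^2\langle T^{\#}\eta,\eta\rangle$ belong to
$\bc[\cx][\lambda]$.
\end{lemma}

\begin{proof}
Fix a basis of $E$, and let $\kappa\in\bc^*$ be the Gram determinant of
$\langle\,,\rangle$. Regard $b$ as a matrix and $\beta$ as a column. Since
$\beta(a)=\langle\eta,ga\rangle$,
\[
\det b=\kappa\Delta^2\det T,\qquad
\det\begin{pmatrix}b&\beta\\ \beta^t&0\end{pmatrix}
=-\kappa\Delta^2\langle T^{\#}\eta,\eta\rangle .\qedhere
\]
\end{proof}

Call a nonarchimedean absolute value $|\cdot|$ on the field $\bc(G)$
\emph{admissible} if it is at most $1$ on $\bc[\cx]$. It is then trivial on
$\bc$. For a polynomial $p\in\bc(G)[x,y]$, let $|p|$ be the largest absolute
value of its coefficients. By Gauss's lemma, this defines an absolute value
on $\bc(G)(x,y)$. Differentiating a polynomial in $x$ or $y$ does not
increase it.

\begin{lemma}\label{valuative}
If $f\in\bc[\cx^o]$ satisfies $|f|\leq1$ for every admissible absolute
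value, then $f$ is integral over $\bc[\cx]$.
\end{lemma}

\begin{proof}
The normalization of $\bc[\cx]$ is an intersection of discrete valuation
rings of $\bc(\cx)$, and each of the corresponding absolute values extends
to $\bc(G)$.
\end{proof}

For a binary quadratic $q$ and a binary cubic $c$, consider the covariants
$J=q_xc_y-q_yc_x$ and $H=\frac14(c_{xy}^2-c_{xx}c_{yy})$. Their coefficients
are
\begin{align*}
J_0&=2q_0c_1-3q_1c_0, & H_0&=c_1^2-3c_0c_2,\\
J_1&=4q_0c_2-q_1c_1-6q_2c_0, & H_1&=c_1c_2-9c_0c_3,\\
J_2&=6q_0c_3+q_1c_2-4q_2c_1, & H_2&=c_2^2-3c_1c_3,\\
J_3&=3q_1c_3-2q_2c_2.
\end{align*}
Put $D=\frac12[q,c]_2=q_0c_2-q_1c_1+3q_2c_0$.

\begin{lemma}\label{binary}
For any such $q,c\in\bc(G)[x,y]$ and any admissible absolute value,
\[
|D|^2\leq\max\bigl(|J|^2,\,|q|^2|H|\bigr)\qquad\text{and}\qquad
|D|^2\leq|q|\,|c|\,|J| .
\]
\end{lemma}

\begin{proof}
Apply the ultrametric inequality to the two identities
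\begin{align*}
4D^2&=J_1^2-3J_0J_2-12q_0^2H_2+6q_0q_1H_1+3(q_1^2-8q_0q_2)H_0,\\
4D^2&=9(2q_2c_1-3q_0c_3)J_0+(q_0c_2-4q_1c_1-6q_2c_0)J_1\\
&\qquad+9q_0c_1J_2-27q_0c_0J_3,
\end{align*}
which are verified by expanding both sides.
\end{proof}

\section{Non-normality of the orbit closure of $M_3$}

In this section we are in case (A) with $n=3$, so that $r=8$. The character
$\chi$ is trivial, since $A=\PGL_3$ is connected. We take
\[
q=-\tfrac12\tr\bigl((x\xi+y\eta)^2\bigr),\qquad c=\det(x\xi+y\eta).
\]
These are the second and third elementary symmetric functions of the
eigenvalues of the traceless matrix $x\xi+y\eta$.

\begin{proposition}\label{bordered}
For any $\alpha,\beta\in W^*$, all the coefficients of the binary forms
$\Delta^2J^2$ and $\Delta^2q^2H$ belong to $\bc[\cx_3]$.
\end{proposition}

\begin{proof}
Replacing $(\alpha,\beta)$ by $(x\alpha+y\beta,x'\alpha+y'\beta)$, for
complex numbers with $xy'-x'y=1$, replaces the leading coefficient of a
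covariant by its value at $(x,y)$. These values span the same space as the
coefficients. It is therefore enough to show that $\Delta^2J_0^2$ and
$\Delta^2q_0^2H_0$ belong to $\bc[\cx_3]$ for all $\alpha,\beta$.

Consider the bilinear form
\[
b(a,a')=\alpha(\mu(a,a'))+\lambda\,\alpha(\mu(a',a)),\qquad\mu\in\cx_3 .
\]
At $\mu=\mu_o\cdot g$ it equals $\langle Tga,ga'\rangle$, where
$T(X)=\xi X+\lambda X\xi$. So Lemma~\ref{det} gives
\begin{equation}\label{phi}
\Delta^2\Phi\in\bc[\cx_3][\lambda],\qquad
\Phi:=\langle T^{\#}\eta,\eta\rangle .
\end{equation}
The polynomials $\Phi$, $J_0$, $q_0$ and $H_0$ in $(\xi,\eta)$ are invariant
under simultaneous conjugation. Identities between them may thus be checked
for a general traceless diagonal matrix $\xi=\diag(\xi_1,\xi_2,\xi_3)$ and
an arbitrary traceless matrix $\eta=(\eta_{ij})$. The operator $T$
multiplies the $(i,j)$-th matrix unit by $\xi_i+\lambda\xi_j$, whence
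\[
\Phi=\prod_{i,j}(\xi_i+\lambda\xi_j)\cdot
\sum_{i,j}\frac{\eta_{ij}\eta_{ji}}{\xi_i+\lambda\xi_j}.
\]

In the rest of the proof, $\{i,j,k\}=\{1,2,3\}$. Put
\[
w=\xi_1\eta_{22}-\xi_2\eta_{11},\qquad t_k=\eta_{ij}\eta_{ji},
\]
\[
m_k=(\xi_i+\lambda\xi_j)(\xi_j+\lambda\xi_i)
=\lambda\xi_k^2+(1-\lambda)^2\xi_i\xi_j .
\]
We have $c_0=\xi_1\xi_2\xi_3$. Since $\xi$ and $\eta$ are traceless, we also
have
\[
q_0=\xi_i\xi_j-\xi_k^2,\qquad
\xi_i\eta_{jj}-\xi_j\eta_{ii}=\pm w,\qquad
\sum_k\xi_i\xi_j\eta_{kk}^2=-w^2 .
\]
The product in the formula for $\Phi$ is $(1+\lambda)^3c_0m_1m_2m_3$. The
diagonal terms of the sum add up to $-w^2/((1+\lambda)c_0)$, and the other
terms add up to $-(1+\lambda)\sum_k\xi_kt_k/m_k$. Therefore
$\Phi=-(1+\lambda)^2\Psi$, where
\[
\Psi=w^2m_1m_2m_3+(1+\lambda)^2c_0\sum_k\xi_kt_km_im_j .
\]
Dividing \eqref{phi} by the monic polynomial $(1+\lambda)^2$, we get
$\Delta^2\Psi\in\bc[\cx_3][\lambda]$. We now specialize $\lambda$ in two
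ways.

First let $\lambda=-1$. Then $m_k=-(\xi_i-\xi_j)^2$, and so $\Psi=-w^2v^2$
with
\[
v=(\xi_1-\xi_2)(\xi_1-\xi_3)(\xi_2-\xi_3).
\]
The coefficients $q_1$ and $c_1$ involve only the diagonal entries of
$\eta$, hence so does $J_0$. The Jacobian of $(q_0,c_0)$ with respect to
$(\xi_1,\xi_2)$ is $v$, and the chain rule gives $J_0=vw$. Thus
$\Psi=-J_0^2$.

Next let $\lambda^2-\lambda+1=0$. Then $(1-\lambda)^2=-\lambda$,
$(1+\lambda)^2=3\lambda$ and $\lambda^3=-1$. Hence $m_k=-\lambda q_0$ for
every $k$, and
\begin{equation}\label{psi}
\Psi=-q_0^2\Bigl(3c_0\sum_k\xi_kt_k-q_0w^2\Bigr).
\end{equation}
Put $z_k=\xi_i\xi_j\eta_{kk}$. Then $c_1=\sum_kz_k$ and
$c_2=\sum_k\xi_k(\eta_{ii}\eta_{jj}-t_k)$, so that
\begin{align*}
H_0-3c_0\sum_k\xi_kt_k
&=\Bigl(\sum_kz_k\Bigr)^2-3\sum_kz_iz_j
=\frac12\sum_k(z_i-z_j)^2\\
&=\frac{w^2}2\sum_k\xi_k^2=-q_0w^2 .
\end{align*}
Thus \eqref{psi} reads $\Psi=-q_0^2H_0$, which completes the proof.
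\end{proof}

\begin{theorem}\label{three}
The variety $\cx_3$ is not normal. More precisely, for linearly independent
$\alpha,\beta\in W^*$, the function $\Delta D\in\bc[\cx_3^o]$ is integral
over $\bc[\cx_3]$ and does not belong to $\bc[\cx_3]$.
\end{theorem}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. Lemma~\ref{nonzero}, applied
to $\diag(1,\omega,\omega^2)$, shows that $D\neq0$. Moreover, $D$ is an
invariant of type $(3,2)$, and $r=8=2(3+2-1)$. By
Proposition~\ref{vanishing}, $\Delta D$ lies in $\bc[\cx_3^o]$ and not in
$\bc[\cx_3]$. For every admissible absolute value, Lemma~\ref{binary} and
Proposition~\ref{bordered} give
\[
|\Delta D|^2\leq\max\bigl(|\Delta^2J^2|,\,|\Delta^2q^2H|\bigr)\leq1 .
\]
Hence $\Delta D$ is integral, by Lemma~\ref{valuative}.
\end{proof}

\section{Non-normality of the orbit closure of $M_n$}

We remain in case (A), with any $n\geq2$. Let
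$\epsilon=\diag(0,\dots,0,1)$, and consider its Peirce decomposition
\begin{equation}\label{peirce}
E=E_0\oplus E_+\oplus E_-\oplus\bc\epsilon .
\end{equation}
Here $E_0=M_{n-1}(\bc)$, $E_+=(e-\epsilon)E\epsilon$ and
$E_-=\epsilon E(e-\epsilon)$. The stabilizer of \eqref{peirce} in $G$ is
\[
G_\epsilon=G_0\times L,\qquad L=\GL(E_+)\times\GL(E_-),
\]
where $G_0\subset\GL(E_0)$ is the stabilizer of $e-\epsilon$. Let
$\cz\subset\cx_n$ be the closure of $\mu_o\cdot G_\epsilon$.

\begin{lemma}\label{slice}
The action map $\cz\times G\to\cx_n$ is smooth.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\cx_n\times E$ be the subscheme of pairs $(\mu,u)$
with $\mu(u,u)=u$. In an associative ring, idempotents lift modulo nilpotent
ideals. Hence $\mathcal I\to\cx_n$ is smooth, and in particular $\mathcal I$
is reduced. The Peirce spaces of $u$ in $(E,\mu)$ form four subbundles of
the trivial bundle $E$ over $\mathcal I$. Let $\mathcal I'$ be the open and
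closed subset where their ranks are as in \eqref{peirce}.

Consider the decompositions of $E$ into four subspaces of these dimensions
for which the two middle components of $e$ are zero and the two outer
components are nonzero. They form a single $G$-orbit $\mathcal D$, with
stabilizer $G_\epsilon$. The Peirce decomposition is an equivariant morphism
$\mathcal I'\to\mathcal D$. Let $\mathcal F$ be its scheme-theoretic fiber
over \eqref{peirce}. The action map $\mathcal F\times G\to\mathcal I'$ is a
base change of $G\to\mathcal D$, so it is smooth. Therefore
$\mathcal F\times G\to\cx_n$ is smooth. It follows that $\mathcal F$ is
reduced and that its points lying over $\cx_n^o$ are dense in it.

On $\mathcal F$ we have $u=\epsilon$, since $u$ is the last Peirce component
of $e$. So $\mathcal F$ is a reduced closed subscheme of $\cx_n$, and it
contains $\cz$. Conversely, suppose that $\mu_o\cdot g\in\mathcal F$. Then
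$g\epsilon$ is an idempotent matrix of rank one. Multiplying $g$ on the left
by an inner automorphism, we may assume that $g\epsilon=\epsilon$. Now $g$
carries the Peirce decomposition of $\epsilon$ for $\mu_o\cdot g$ to that
for $\mu_o$. Both are equal to \eqref{peirce}, so $g\in G_\epsilon$. Thus
$\mathcal F=\cz$.
\end{proof}

Restriction of the multiplication to $E_0$ is a dominant morphism
$\cz\to\cx_{n-1}$. We use it to regard $\bc[\cx_{n-1}]$ as a subring of
$\bc[\cz]$.

\begin{lemma}\label{quotient}
We have $\bc[\cz]^L=\bc[\cx_{n-1}]$.
\end{lemma}

\begin{proof}
A point of $\cz$ is determined by the five products
\begin{gather*}
E_0\times E_0\to E_0,\qquad E_0\times E_+\to E_+,\qquad
E_-\times E_0\to E_-,\\
E_+\times E_-\to E_0,\qquad E_-\times E_+\to\bc\epsilon .
\end{gather*}
As $L$ is reductive, an $L$-invariant function on $\cz$ is the restriction
of an invariant polynomial on the space of all such quintuples. The scalars
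in $\GL(E_+)$ act trivially on the first three products and with weight one
on the last two. So this polynomial involves only the first three.

The conjugation invariants of a tuple of endomorphisms are generated by
traces of words (cf. [P]). Consequently, $\bc[\cz]^L$ is generated over
$\bc[\cx_{n-1}]$ by the traces of products of left multiplications by
elements of $E_0$ on $E_+$, and of right multiplications by elements of
$E_0$ on $E_-$. At a point of $\mu_o\cdot G_\epsilon$, the algebra $E_0$ is
isomorphic to $E_+^{\oplus(n-1)}$ as a left module, and to
$E_-^{\oplus(n-1)}$ as a right module. So each of these traces is $1/(n-1)$
times the corresponding trace on $E_0$, which belongs to $\bc[\cx_{n-1}]$.
\end{proof}

\begin{theorem}\label{main}
The variety $\cx_n$ is normal if and only if $n\leq2$.
\end{theorem}

\begin{proof}
The variety $\cx_1$ is a point, and $\cx_2$ is smooth by [S] (see also [V]).
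If $\cx_n$ is normal, then $\cz$ is normal by Lemma~\ref{slice}. A ring of
invariants of a normal domain is normal, so $\cx_{n-1}$ is normal by
Lemma~\ref{quotient}. For $n\geq3$, repeating this step contradicts
Theorem~\ref{three}.
\end{proof}

Let $\mu_*$ be the multiplication with unit $e$ for which $\mu_*(W,W)=0$.

\begin{corollary}\label{vertex}
For $n\geq3$, the variety $\cx_n$ is not normal at $\mu_*$.
\end{corollary}

\begin{proof}
The non-normal locus is nonempty, closed and $G$-stable. For any
$\mu\in\cx_n$ and scalars $t\in\GL(W)$, the point $\mu\cdot t$ tends to
$\mu_*$ as $t\to0$.
\end{proof}

\begin{remark}\label{delta}
The function $\Delta$ itself belongs to $\bc[\cx_n]$. Indeed, let
$\omega_j$ be the alternating $j$-form on $E$ obtained by alternating the
trace of a product of $j$ left multiplications. It depends polynomially on
$\mu$. At $\mu_o$, the forms $\omega_1,\omega_3,\dots,\omega_{2n-1}$ are the
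classical generators of the cohomology of $\mathfrak{gl}_n$, so their
product is a nonzero form of top degree. At $\mu_o\cdot g$, this product is
multiplied by $\Delta(g)$.
\end{remark}

\section{The varieties of Nori and Seshadri}

In the Hilbert scheme of ideals of codimension $n^2$ in the free associative
algebra on $m$ generators, let $\mathcal H_{m,n}$ be the closure of the set
of two-sided ideals with quotient isomorphic to $M_n(\bc)$ (cf. [N]).

\begin{corollary}\label{nori}
If $n\geq3$ and $m\geq n^2-1$, then $\mathcal H_{m,n}$ is not normal.
\end{corollary}

\begin{proof}
The linear isomorphisms from $E$ to the quotient algebras which take $e$ to
$1$ form a principal $G$-bundle over $\mathcal H_{m,n}$. Its total space is
the open subset of $\cx_n\times E^m$ where the $m$ elements generate the
algebra. For $m\geq n^2-1$, this subset maps smoothly onto $\cx_n$. Now
apply Theorem~\ref{main}.
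\end{proof}

Let $C$ be a smooth connected projective curve of genus at least two, with a
base point $o$. Consider pairs $(V,\ell)$, where $V$ is a semistable bundle
on $C$ of rank $n^2$ and degree zero, and $\ell\subset V_o$ is a line. Call
the pair \emph{stable} if no proper subbundle of degree zero contains
$\ell$. These pairs are the stable parabolic bundles for small weights, and
they have a projective fine moduli space (cf. [S] and [B, \S2]; passing to
the dual bundle replaces the line by a hyperplane). Let $\cn_n$ be the
closure, in this space, of the set of stable pairs with
$V\simeq F^{\oplus n}$ for a stable bundle $F$ of rank $n$ and trivial
determinant. For $n=2$, this is Seshadri's desingularization.

\begin{theorem}\label{seshadri}
If $n\geq3$ and the genus of $C$ is at least $n^2-1$, then $\cn_n$ is not
normal.
\end{theorem}

\begin{proof}
Let $(V,\ell)$ be a stable pair. The kernel of an endomorphism of $V$ is a
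subbundle of degree zero, so an endomorphism which kills $\ell$ is zero.
Thus $\dim\End V\leq n^2$. By semicontinuity, equality holds on all of
$\cn_n$. By Grauert's theorem, the algebras $(\End V)^{\mathrm{op}}$ then
form a vector bundle over $\cn_n$. Let $\cn'\to\cn_n$ be the principal
$G$-bundle of linear isomorphisms $E\to(\End V)^{\mathrm{op}}$ taking $e$ to
$1$. Pulling back the multiplication gives an equivariant morphism
\[
\pi:\cn'\to\cx_n,
\]
which maps a dense open subset of $\cn'$ onto $\cx_n^o$. We claim that $\pi$
has a holomorphic section near $\mu_*$.

Let $a_1,\dots,a_r$ be a basis of $W$, where $r=n^2-1$, and let $A_i,B_i$ be
standard generators of $\pi_1(C,o)$. For $\mu\in\cx_n$, define a
homomorphism from $\pi_1(C,o)$ to the unit group of $(E,\mu)$ by
\[
A_i\mapsto\exp_\mu\bigl(a_i-n^{-2}\tr(\mu(a_i,\cdot))\,e\bigr)
\qquad(1\leq i\leq r),
\]
all other generators being sent to $e$. Letting the units act on $E$ by left
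multiplication, we obtain a holomorphic family of flat bundles $V_\mu$ with
fiber $E$ at $o$. Take $\ell=\bc e$.

The bundle $V_{\mu_*}$ is an extension
\[
0\to W\otimes\co_C\to V_{\mu_*}\to\co_C\to0,
\]
so it is semistable. Up to sign, the extension class is
$\sum_ia_i\otimes z_i$, where $z_i\in H^1(C,\co_C)$ is the image of the
class in $H^1(C,\bc)$ which is $1$ on $A_i$ and $0$ on the other generators.
The $z_i$ are linearly independent, because a holomorphic one-form whose
$B$-periods all vanish is zero. A subbundle of degree zero containing $\ell$
maps onto $\co_C$, with kernel $W'\otimes\co_C$ for some subspace
$W'\subset W$. The extension class then lies in $W'\otimes H^1(C,\co_C)$,
which forces $W'=W$. Hence $(V_{\mu_*},\ell)$ is stable, and so is
$(V_\mu,\ell)$ for all $\mu$ in an analytic neighborhood $U$ of $\mu_*$.

For $\mu\in U\cap\cx_n^o$, we have $V_\mu\simeq F^{\oplus n}$, where $F$ is
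a semistable flat bundle with monodromy in $\SL_n$. Suppose that $F$ had a
nonzero quotient bundle $F'$ of degree zero and rank less than $n$. The $n$
components of $e$ would have linearly dependent images in $F'_o$. This would
give a surjection $V_\mu\to F'$ killing $\ell$, contrary to stability. So
$F$ is stable. Since $U\cap\cx_n^o$ is dense in $U$, the classifying map of
our family takes $U$ into $\cn_n$. Finally, right multiplication embeds
$(E,\mu)$ in $(\End V_\mu)^{\mathrm{op}}$, and both algebras have dimension
$n^2$. These isomorphisms give the claimed section over $U$.

If $\cn_n$ were normal, then $\cn'$ would be normal, and $\pi$ would factor
through the normalization of $\cx_n$. Composing with the section, we see
that every rational function integral over $\bc[\cx_n]$ would be holomorphic
near $\mu_*$, and hence regular at $\mu_*$. This contradicts
Corollary~\ref{vertex}.
\end{proof}

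\section{Non-normality of the orbit closures of simple Lie algebras}

We now turn to case (L), so that $\cx=\cy_\fg$. Let
$q(X)=\langle X,X\rangle$, and let $\fh$ be a Cartan subalgebra of $\fg$.
Let $m=m(\fg)$ be the least number of positive roots lying outside the root
system of a proper Levi subalgebra containing $\fh$. Equivalently, $m$ is
the least positive dimension of a flag variety of $\fg$. We need the
following standard values:
\begin{equation}\label{m}
\begin{gathered}
m(\fsl_n)=n-1,\qquad m(\fso_{2n})=2n-2\quad(n\geq4),\\
m(\fg)\geq3\quad(\fg\neq\fsl_2,\fsl_3).
\end{gathered}
\end{equation}

Fix linearly independent $\alpha,\beta\in\fg^*$ and an admissible absolute
value. Extend the latter from $\bc(G)(x,y)$ to an algebraic closure
$\Omega$. By Chevalley's restriction theorem, there is an
$h\in\fh\otimes\Omega$ such that $p(h)=p(x\xi+y\eta)$ for every polynomial
$p$ on $\fg$ invariant under the adjoint group. With $\gamma$ running over
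the positive roots, put
\[
\rho=\max_\gamma\,\max(1,|\gamma(h)|),\qquad
\Pi=\prod_\gamma\max(1,|\gamma(h)|).
\]
As the roots span $\fh^*$, the binary form attached to a homogeneous
invariant $p$ satisfies
\begin{equation}\label{degree}
|p|\leq\rho^{\deg p}.
\end{equation}

Suppose that $\rho>1$. Call a root $\gamma$ \emph{large} if
$|\gamma(h)|=\rho$, and \emph{small} otherwise. The small roots are those
lying in the proper complex subspace $\{\nu\in\fh^*:|\nu(h)|<\rho\}$. So
they form the root system of a proper Levi subalgebra. It follows that
\begin{equation}\label{Pi}
\Pi\geq\rho^{m},
\end{equation}
and this is also true when $\rho=1$.

\begin{proposition}\label{roots}
We have $|\Delta|\,\Pi\leq1$ and $|\Delta|\,|q|^{1/2}\,\Pi\leq1$.
\end{proposition}

\begin{proof}
The Killing form $K_\mu$ of $(E,\mu)$ depends polynomially on $\mu$, and at
$\mu=\mu_o\cdot g$ we have $K_\mu(a,a')=\langle ga,ga'\rangle$. For complex
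numbers $x,y$, put $\delta=x\alpha+y\beta$ and $\zeta=x\xi+y\eta$. Then
\[
K_\mu(a,a')+\lambda\,\delta(\mu(a,a'))=\langle Tga,ga'\rangle,\qquad
T=1+\lambda\ad\zeta .
\]
Since $T\zeta=\zeta$, we have
$\langle T^{\#}\zeta,\zeta\rangle=q(\zeta)\det T$. By Lemma~\ref{det}, with
$\delta$ in place of $\beta$, both $\Delta^2\det T$ and
$\Delta^2q(\zeta)\det T$ belong to $\bc[\cx][\lambda]$. As this holds for
all $x,y$, their coefficients as polynomials in $x,y,\lambda$ belong to
$\bc[\cx]$, and so have absolute value at most $1$.

Now regard $x,y$ as indeterminates. In $\Omega[\lambda]$,
\[
\det T=\prod_{\gamma>0}\bigl(1-\lambda^2\gamma(h)^2\bigr).
\]
By Gauss's lemma, the largest absolute value of a coefficient of this
polynomial is $\Pi^2$. Both inequalities follow.
\end{proof}

\begin{theorem}\label{lie}
Let $\fg$ be a complex simple Lie algebra not isomorphic to $\fsl_2$ or
$\fsl_3$. Then $\cy_\fg$ is not normal.
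\end{theorem}

\begin{proof}
By Proposition~\ref{vanishing}, Lemma~\ref{valuative} and
Proposition~\ref{roots}, it suffices to find a nonzero $\chi$-invariant
polynomial $P$ of some type $(k,l)$, with $k\geq l\geq2$, such that
\begin{equation}\label{goal}
|P(\xi,\eta)|\leq\max(1,|q|^{1/2})\,\Pi
\end{equation}
for every admissible absolute value.

We first determine $\chi$, which factors through the group of outer
automorphisms. The outer involution of $E_6$ with fixed subalgebra $F_4$ has
a $(-1)$-eigenspace of dimension $26$. For the involution $X\mapsto-X^t$ of
$\fsl_n$, this dimension is $n(n+1)/2-1$. For conjugation by a reflection on
$\fso_{2n}$, it is $2n-1$. Hence $\chi$ is nontrivial exactly for $\fsl_n$
with $n\equiv0,3\pmod4$ and for $\fso_{2n}$ with $n\geq4$. The following
four cases therefore cover all the algebras in the theorem.

\smallskip
\noindent\emph{Case 1: $\chi$ is trivial.}
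Take $P=[q,q]_2=4q_0q_2-q_1^2$, which is nonzero, $A$-invariant and of type
$(2,2)$. By \eqref{m}--\eqref{Pi},
\[
|P|\leq|q|^2\leq|q|^{1/2}\rho^3\leq|q|^{1/2}\,\Pi .
\]

\smallskip
\noindent\emph{Case 2: $\fg=\fsl_n$ with $n\geq7$ and $n\equiv0,3\pmod4$, or
$\fg=\fso_{2n}$ with $n\geq5$.}
Let $p(X)$ be $\tr(X^3)$ or $\Pf(X)$ respectively, and let $d$ be its
degree. The outer automorphism group has order two and changes the sign of
$p$. Hence $P=[q,p]_2$ is $\chi$-invariant, of type $(d,2)$. It is nonzero
by Lemma~\ref{nonzero}: use $\diag(1,\omega,\omega^2,0,\dots,0)$ for
$\fsl_n$, and an isotropic element of $\fh$ with all standard coordinates
nonzero for $\fso_{2n}$. Since $d+2\leq m$ by \eqref{m}, we get
$|P|\leq\rho^{d+2}\leq\Pi$.

\smallskip
\noindent\emph{Case 3: $\fg=\fso_8$.}
Here $\chi$ is the sign character of the outer automorphism group $S_3$.
This group acts on the three-dimensional space of quartic invariants and
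fixes $q^2$. Let $p$ be the Pfaffian and $p'$ a triality conjugate of it,
scaled so that, in the standard coordinates on $\fh$, we have
$p=h_1h_2h_3h_4$ and
\begin{multline*}
p'=(h_1+h_2+h_3+h_4)(h_1+h_2-h_3-h_4)\\
\times(h_1-h_2+h_3-h_4)(-h_1+h_2+h_3-h_4).
\end{multline*}
As $p$ and $p'$ are not proportional, the quartic invariants contain the
two-dimensional irreducible representation $R$ of $S_3$. Each of $p,p'$ is
negated by a transposition, so they form a basis of $R$. The third
transvectant is skew-symmetric. Therefore $P=[p,p']_3$, which is of type
$(5,3)$, transforms by $\det R=\chi$. For the same reason, a change of basis
of $R$ only multiplies $P$ by a nonzero constant. On the pencil
$(x,x,x,y)$ in $\fh$, we have
\[
p=x^3y,\qquad p'=3x^4-8x^3y+6x^2y^2-y^4,
\]
with third transvectant $-144(3x^2+y^2)$. So $P\neq0$.

By \eqref{degree}, $|P|\leq\rho^8$. This gives \eqref{goal} if $\rho=1$ or
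if at least eight of the twelve positive roots are large. Otherwise the
small roots form a system of type $A_3$, since the other proper Levi
subsystems of $D_4$ have at most three positive roots. The subsystems of
type $A_3$ are conjugate under the automorphisms of the root system.
Changing the coordinates and the basis of $R$ accordingly, we may assume
that the small roots are the $\pm h_i\pm h_j$ with $2\leq i<j\leq4$.

Let $\rho'$ be the maximum of $1$ and of the $|\gamma(h)|$ for $\gamma$
small. The argument for \eqref{Pi}, applied to the system $A_3$, gives
$\Pi\geq\rho^6(\rho')^3$. On the other hand, $|p|\leq\rho(\rho')^3$ and
$|p'|\leq\rho^4$. Hence $|P|\leq\rho^5(\rho')^3\leq\Pi$.

\smallskip
\noindent\emph{Case 4: $\fg=\fsl_4$.}
Rescale $q$ so that $q(X)=\frac1{12}\tr(X^2)$, and put
$c(X)=-\frac1{24}\tr(X^3)$. As in Case 2, $P=D=\frac12[q,c]_2$ is nonzero,
$\chi$-invariant and of type $(3,2)$. We have
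\[
|D|\leq|q|\,|c|\leq|q|^{1/2}\rho^4 .
\]
This gives \eqref{goal} if $\rho=1$ or if at least four positive roots are
large.

Otherwise the small roots form a system of type $A_2$. Defining $\rho'$ as
in Case 3, we have $1\leq\rho'<\rho$ and $\Pi\geq\rho^3(\rho')^2$. The
eigenvalues of $h$ can be written as
\[
t+s_1,\quad t+s_2,\quad t+s_3,\quad -3t,
\]
where $s_1+s_2+s_3=0$, $|s_i|\leq\rho'$ and $|t|=\rho$. Thus, in $\Omega$,
\[
q=t^2+\frac1{12}\sum_is_i^2,\qquad
c=t^3-\frac t8\sum_is_i^2-\frac1{24}\sum_is_i^3 .
\]
It follows that $|q|=\rho^2$, and that the binary sextic $u=c^2-q^3$
satisfies $|u|\leq\rho^4(\rho')^2$. Since $q_xu_y-q_yu_x=2cJ$, we have
$|c|\,|J|\leq|q|\,|u|$. The second inequality of Lemma~\ref{binary} now
yields
\[
|D|^2\leq|q|^2|u|\leq\rho^8(\rho')^2\leq|q|\,\Pi^2 .
\]
This establishes \eqref{goal} in the last case.
\end{proof}

\begin{remark}
For $\fg=\fsl_2$, the variety $\cy_\fg$ is the six-dimensional vector space
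of unimodular brackets on $\bc^3$, and so it is smooth. Thus $\fsl_3$ is the
only simple Lie algebra for which the normality of $\cy_\fg$ remains
undecided.
\end{remark}

\end{document}
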